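\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\bo{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf Generalised Integers, Chebyshev's Identity,\\
and the Hilberdink--Lapidus Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Hilberdink and Lapidus states that if a generalised prime system
satisfies $\psi(x)=x+O(x^{\alpha})$ with $0<\alpha<1$, then its integer counting
function satisfies $N(x)=\rho x+O(xe^{-c\sqrt{\log x\log\log x}})$ for some
$\rho,c>0$. We prove this by iterating one inequality for the oscillation of
$N(x)/x$, which comes directly from Chebyshev's identity. The proof uses neither
complex analysis nor convolution powers, and it gives a larger constant $c$ than
the original one. Separately, we shorten the known proof of the estimate with the
optimal constant by removing its induction.
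\end{abstract}

\begin{center}
{\large\bf \S1. Introduction}
\end{center}

\noindent{\bf 1.1 Generalised primes and their counting functions}\\
Following Beurling \cite{B}, let $1<p_1\leq p_2\leq\cdots$ be an unbounded sequence
of real numbers, called {\em g-primes}. Their finite products, including the empty
one, are the {\em g-integers}. Products with different exponents count as
different g-integers even if their values agree, and divisibility refers to the
exponents. The letters $n$ and $d$ always denote g-integers. Put
$\Lambda(n)=\log p_j$ if $n=p_j^m$ with $m\geq1$, and $\Lambda(n)=0$ otherwise, and
let
\[ N(x)=\sum_{n\leq x}1,\qquad \psi(x)=\sum_{n\leq x}\Lambda(n),\qquad
\zeta(s)=\sum_n\frac1{n^s}=\prod_j\frac1{1-p_j^{-s}}. \]
We abbreviate $\ell(x)=\sqrt{\log x\log\log x}$.

The principal result of Hilberdink and Lapidus (\cite{HL}, Theorem 2.2) is that
\[ \psi(x)=x+O(x^{\alpha})\quad\mbox{for some $\alpha\in(0,1)$} \tag{1.1} \]
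implies
\[ N(x)=\rho x+O(xe^{-c\,\ell(x)})\quad\mbox{for some $\rho,c>0$}. \tag{1.2} \]
In \S2 we give a short elementary proof of this implication. In \S3, which is
not needed for that proof, we treat the optimal value of $c$.
\medskip

\noindent{\bf 1.2 Known results and their proofs}\\
There are two established routes from (1.1) to (1.2), one through contour
integration and one through convolutions of measures.
\begin{itemize}
\item Diamond (\cite{D}, 1970), improving on Malliavin \cite{M}, showed that a
remainder $O(xe^{-a(\log x)^{\beta}})$ for the g-primes, with $a>0$ and
$0<\beta<1$, gives
\[ N(x)=\rho x+O\bigl(x\exp\{-c(\log x\log\log x)^{\beta/(1+\beta)}\}\bigr).
\tag{1.3} \]
His real-variable method was developed further by Balazard (\cite{Ba}, 1999).

\item Hilberdink and Lapidus (\cite{HL}, 2006) obtained (1.2) with
$c=\frac14\sqrt{1-\alpha}$. They continue $\zeta(s)$ analytically, bound
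$\zeta'/\zeta$ and then $\zeta$ to the left of $\Re s=1$, move a smoothed Perron
integral to a curved contour, and remove the smoothing.

\item Broucke, Debruyne and Vindas (\cite{BDV1}, Appendix A, 2020) adapted the
Diamond--Balazard method to reach every $c<\sqrt{2(1-\alpha)}$. This is the
simplest earlier proof that we know. It compares the system with a continuous one
and expands $N(x)/x$ in convolution powers of a signed measure. These are estimated
by induction on the power, with a three-term hyperbola decomposition at each step
and constants kept uniform in the power.

\item The same authors (\cite{BDV2}, 2024) showed that the constant
$\sqrt{2(1-\alpha)}$ cannot be increased.
\end{itemize}

\noindent{\bf 1.3 Chebyshev's identity and oscillation}\\
The identity $\log n=\sum_{d|n}\Lambda(d)$ expresses $N(x)/x$ roughly as an average
of its values at the points $x/d$. By (1.1), the terms with $d>y$ can be replaced
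by an integral, which hardly varies with $x$. The terms with $d\leq y$ carry only a
proportion $O(\log y/\log x)$ of the weight. So the oscillation of $N(x)/x$ is
multiplied by $O(1/j)$ on passing from $y^{j-1}$ to $y^j$, up to a small error.
After $k$ steps we have gained a factorial, which accounts for the $\log\log x$ in
(1.2).

The use of Chebyshev's identity as an averaging relation is classical; see Wirsing
\cite{W} and Levin and Fainleib \cite{LF}. Hildebrand \cite{H} iterated it to count
integers without large prime factors, and Hildebrand and Tenenbaum \cite{HT}
studied the regularising effect of such recurrences. Cutting the sum at $y$ is in
the spirit of Dirichlet's hyperbola method. Our contribution is inequality (2.4)
and the deduction of (1.2) from it, which we have not seen elsewhere.

\begin{center}
{\large\bf \S2. From $\psi(x)$ to $N(x)$}
\end{center}

\noindent{\bf 2.1 The remainder term}\\
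From now on we write
\[ \delta=1-\alpha,\qquad f(x)=\frac{N(x)}{x},\qquad R(t)=\psi(t)+\log t-(t-1). \]
Thus $R(1)=0$, and (1.1) gives $R(t)=O(t^{\alpha})$ for $t\geq1$. A Stieltjes
integral $\int_a^b$ is taken over $(a,b]$. Constants may depend on the system, on
$\alpha$, and on $c$ and $c'$ below, but on nothing else.
\medskip

\noindent{\bf Theorem 2.1}\\
{\em If $(1.1)$ holds, then there is $\rho>0$ such that, whenever
$0<c<\sqrt{(1-\alpha)/2}$,}
\[ N(x)=\rho x+O\bigl(xe^{-c\sqrt{\log x\log\log x}}\bigr). \]

\noindent{\em Proof.}\, (i) {\em The function $f$ is bounded.} For real
$s\in(1,2]$, (1.1) gives
\[ \sum_n\frac{\Lambda(n)}{n^s}=s\int_1^{\infty}\frac{\psi(t)}{t^{s+1}}\,dt
=\frac1{s-1}+O(1). \]
Hence the Euler product converges, and this sum is $-\zeta'(s)/\zeta(s)$.
Integrating from $s$ to $2$, we find
\[ \zeta(s)\asymp\frac1{s-1},\quad\mbox{and so}\quad
\sum_{n\leq x}\frac1n\leq e\,\zeta\Bigl(1+\frac1{\log x}\Bigr)=O(\log x)
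\quad(x\geq e). \tag{2.1} \]
Summing $\log n=\sum_{d|n}\Lambda(d)$ gives
$\sum_{n\leq x}\log n=\sum_{n\leq x}\psi(x/n)$, that is,
\[ N(x)\log x=\sum_{n\leq x}\Bigl(\frac xn-1\Bigr)
+\sum_{n\leq x}R\Bigl(\frac xn\Bigr). \tag{2.2} \]
Each term on the right is $O(x/n)$, so $f$ is bounded by (2.1).
\smallskip

(ii) {\em An inequality for the oscillation.} Let $e\leq y\leq x$. In the last sum
of (2.2), replace $x/n$ by $\min\{x/n,y\}$. This alters only the terms with
$x/n>y$, each by $O((x/n)^{\alpha})=O(y^{-\delta}x/n)$. By (2.1), the total change
is $O(xy^{-\delta}\log x)$. Interchanging sum and integral shows that
\[ \sum_{n\leq x}\Bigl(\frac xn-1\Bigr)=x\int_1^x\frac{N(t)}{t^2}\,dt,\qquad
\sum_{n\leq x}R\Bigl(\min\Bigl\{\frac xn,y\Bigr\}\Bigr)
=\int_1^yN\Bigl(\frac xt\Bigr)\,dR(t). \]
After division by $x$, (2.2) therefore becomes
\[ f(x)\log x=\int_1^xf(t)\,\frac{dt}t
+\int_1^yf\Bigl(\frac xt\Bigr)\frac{dR(t)}t+O(y^{-\delta}\log x). \tag{2.3} \]
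For $x\geq1$ define
\[ D(x)=\sup\{|f(b)-f(a)|:\ x\leq a\leq b\leq2a\}, \]
which is finite by (i). Take $e\leq y\leq x\leq a\leq b\leq2a$, and subtract (2.3)
at $a$ from (2.3) at $b$. Since $\log b=\log a+\int_a^bdt/t$, we get
\begin{align*}
(f(b)-f(a))\log a={}&\int_a^b(f(t)-f(b))\,\frac{dt}t\\
&+\int_1^y\Bigl(f\Bigl(\frac bt\Bigr)-f\Bigl(\frac at\Bigr)\Bigr)\frac{dR(t)}t
+O(y^{-\delta}\log a).
\end{align*}
Both differences under the integral signs are at most $D(x/y)$ in absolute value.
Also $\int_a^bdt/t\leq\log2$, and
\[ \int_1^y\frac{|dR(t)|}t\leq\int_1^y\frac{d\psi(t)+dt}t=O(\log y) \]
because $\psi(t)=O(t)$. Divide by $\log a\geq\log x$ and take the supremum. For
some constant $C$, this yields
\[ D(x)\leq C\,\frac{\log y}{\log x}\,D\Bigl(\frac xy\Bigr)+Cy^{-\delta}
\qquad(e\leq y\leq x). \tag{2.4} \]

(iii) {\em Iteration.} At $x=y^j$, (2.4) reads
$D(y^j)\leq\frac CjD(y^{j-1})+Cy^{-\delta}$. Using this for $j=k,k-1,\ldots,1$
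gives
\[ D(y^k)\leq\frac{C^k}{k!}D(1)
+Cy^{-\delta}\sum_{i=0}^{k-1}\frac{C^i}{k(k-1)\cdots(k-i+1)}. \]
The $i$th denominator is at least $i!$, so the sum is at most $e^C$. With
$y=x^{1/k}$ we obtain
\[ D(x)=O\Bigl(\frac{C^k}{k!}+x^{-\delta/k}\Bigr)\qquad(1\leq k\leq\log x).
\tag{2.5} \]
For large $x$ choose $k=\lceil\sqrt{2\delta\log x/\log\log x}\,\rceil$. Then
$\log(k!/C^k)\sim k\log k$, and both $k\log k$ and $(\delta/k)\log x$ are
asymptotic to $\sqrt{\delta/2}\,\ell(x)$. Hence $D(x)=O(e^{-c'\ell(x)})$, where we
fix $c'$ with $c<c'<\sqrt{\delta/2}$.

For $x\geq16$ we have $\ell(2^jx)\geq\max\{\ell(x),\sqrt{j\log2}\}$. So for all
$x'\geq x$,
\[ |f(x')-f(x)|\leq\sum_{j\geq0}D(2^jx)
=O\Bigl(e^{-c\,\ell(x)}\sum_{j\geq0}e^{-(c'-c)\sqrt{j\log2}}\Bigr)
=O(e^{-c\,\ell(x)}). \]
Thus $f(x)$ tends to a limit $\rho$, and $f(x)=\rho+O(e^{-c\,\ell(x)})$. Finally,
$(s-1)\zeta(s)=s(s-1)\int_1^{\infty}f(t)t^{-s}\,dt\to\rho$ as $s\to1^+$, so
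$\rho>0$ by (2.1).\bo

\noindent{\bf 2.2 Remarks on the proof}\\
(a) The zeta function appears only at real $s>1$, and no transform is inverted.
There is no continuous comparison system and no convolution algebra. Where the
proof in \cite{BDV1} needs an asymptotic formula for every convolution power, we
truncate one sum and solve a first-order numerical recurrence. The range of $c$
includes the value $\frac14\sqrt{1-\alpha}$ of \cite{HL}; its endpoint is half the
optimal constant.
\smallskip

\noindent
(b) The same proof gives Diamond's estimate (1.3). Suppose that
$\psi(x)=x+O(x\eta(x))$, where $\eta(x)=e^{-a(\log x)^{\beta}}$. Then (2.1) still
holds, since $\int_1^{\infty}\eta(t)\,dt/t<\infty$. As $\eta$ decreases, step (ii)
goes through with $\eta(y)$ in place of $y^{-\delta}$, and (2.5) becomes
$D(x)=O(C^k/k!+\eta(x^{1/k}))$. Now take
$k=\lceil((\log x)^{\beta}/\log\log x)^{1/(1+\beta)}\rceil$ and sum over the points
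$2^jx$ as before.

\begin{center}
{\large\bf \S3. The optimal constant}
\end{center}

\noindent
To double the constant, one needs roughly the product of the two terms in (2.5)
instead of their sum. For this we return to the expansion (3.3) below. That
expansion and the preliminary bounds (3.1) and (3.2) belong to the method of
\cite{D}, \cite{Ba} and \cite{BDV1}. The change is that we replace the induction of
\cite{BDV1} by one application of Fubini's theorem, integrating the largest
variable first. This imitates the familiar sorting of integers by their largest
prime factor.

Let $\Pi(x)=\sum_{p_j^m\leq x}1/m$, and put
\[ E(x)=\Pi(x)-\int_1^x\frac{1-1/t}{\log t}\,dt=\int_1^x\frac{dR(t)}{\log t}. \]
Integration by parts shows that (1.1) implies $E(x)=O(x^{\alpha})$. The following
statement is due to Broucke, Debruyne and Vindas (\cite{BDV1}, Theorem A.1; see
also \cite{BDV2}, Theorem 1.3).
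\medskip

\noindent{\bf Theorem 3.1}\\
{\em If $E(x)=O(x^{\alpha})$ with $0\leq\alpha<1$, then for some $\rho>0$,}
\[ N(x)=\rho x+O\Bigl(x\exp\Bigl\{-\sqrt{2(1-\alpha)}\,\ell(x)
\Bigl(1+O\Bigl(\frac{\log\log\log x}{\log\log x}\Bigr)\Bigr)\Bigr\}\Bigr). \]

\noindent{\em Proof.}\, Let $\nu$ be the signed measure $dE(t)/t$ on $(1,\infty)$.
Integration by parts gives, for $y\geq1$,
\[ \nu(I)=O(y^{-\delta})\quad\mbox{for every bounded interval
$I\subset(y,\infty)$}. \tag{3.1} \]
In particular $e^{\nu((1,x])}=\rho+O(x^{-\delta})$ for some $\rho>0$. Since
$d\Pi\geq0$, for large $x$ we also have
\[ L:=|\nu|((1,x])\leq\nu((1,x])+2\int_1^x\frac{1-1/t}{t\log t}\,dt=O(\log\log x).
\tag{3.2} \]
Writing $\nu^k$ for the $k$-fold product measure, we have
\[ f(x)=1+\sum_{k\geq1}\frac1{k!}\,\nu^k(\{t_1\cdots t_k\leq x\}). \tag{3.3} \]
To check this, let $s>0$. The Euler product and Frullani's integral give
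\[ \int_1^{\infty}t^{-s}\,d\nu(t)=\log\zeta(s+1)-\log\frac{s+1}s, \]
with absolute convergence. So both sides of (3.3), integrated against
$sx^{-s-1}\,dx$ over $(1,\infty)$, give $s\zeta(s+1)/(s+1)$. Two right-continuous
functions whose Laplace transforms converge absolutely and agree for all $s>0$ are
equal (\cite{Wi}, Chapter II). In the variable $\log x$, this proves (3.3).

Subtracting (3.3) from the exponential series, we obtain
\[ e^{\nu((1,x])}-f(x)=\sum_{k\geq1}\frac{\nu^k(B_k)}{k!},\qquad
B_k=\{t\in(1,x]^k:t_1\cdots t_k>x\}. \]
Split $B_k$ into $k$ parts according to the first index $i$ for which $t_i$ is
largest. In the $i$th part, once the other coordinates are fixed, $t_i$ runs over a
possibly empty interval inside $(x^{1/k},x]$. Apply (3.1) to $t_i$ and (3.2) to the
other coordinates. Uniformly in $k$, this gives
\[ \nu^k(B_k)=O(kL^{k-1}x^{-\delta/k}). \]
For any $z>1$ we have
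$k\log z+(\delta/k)\log x\geq2\sqrt{\delta\log x\log z}$, and therefore
\[ \sum_{k\geq1}\frac{L^{k-1}}{(k-1)!}\,x^{-\delta/k}
\leq z\exp\bigl\{Lz-2\sqrt{\delta\log x\log z}\bigr\}. \]
Take $z=\sqrt{\log x}/(\log\log x)^2$ with $x$ large. Then
$\log z+Lz=O(\sqrt{\log x}/\log\log x)$, while
\[ 2\sqrt{\delta\log x\log z}=\sqrt{2\delta\log x\,(\log\log x-4\log\log\log x)}, \]
which gives the stated bound.\bo

\end{document}
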